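\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Natural}{\mathbb{N}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Circle}{\mathbb{T}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\im}{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{algorithm}{Algorithm}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Synchronizing almost every linear system via partial-state coupling under switching directed topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Identical discrete-time linear systems are considered, each measuring only a weighted sum of output differences over an unknown, directed, time-varying network. The systems are stabilizable, detectable, and free of exponentially growing modes. An algorithm builds a linear feedback law from the parameters of a single system. It is shown that every uniformly connected network determines a subset of the unit circle of Hausdorff dimension zero, and that the law synchronizes the array unless a ratio of two distinct undamped eigenvalues falls in that subset. Hence the connectivity condition known for integrators suffices for almost all natural frequencies. Under independent or aperiodic Markov switching no system is exceptional. For balanced networks and neutrally stable systems, a time-invariant law works for almost all frequencies exactly when every cut carries infinite flow. Examples show that exceptions cannot be avoided, and that a single network can defeat constant gains on a whole interval of frequencies.
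\end{abstract}

\section{Introduction}

Vehicles, clocks, and oscillators that must move in step often see little of one another. They sense only part of each other's state, they sense it only relative to their own, and their links come and go. A theory of synchronization should therefore ask little of the individual dynamics and little of the network. Each of these two demands has been met separately.

For integrators the network can be very poor. The line of work \cite{tsitsiklis,jadbabaie,moreau,ren} shows that consensus is reached on a directed switching network if the union of its graphs over each window of some fixed length is connected. This is called {\em uniform connectedness}, or Moreau's condition. If the network is balanced, even the windows can be dropped, and it is enough that every cut carries infinite total weight \cite{touri,hendrickx}. For a fixed network, on the other hand, the dynamics can be rich. Tuna \cite{tuna08} proved that every neutrally stable, detectable, fully actuated linear system has an output feedback gain that synchronizes its replicas on all fixed connected networks. He presented this as a compromise between weak assumptions on the network and weak assumptions on the dynamics. Low-gain designs, tuned to the network, extend the class to polynomially unstable systems \cite{seo}.

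Attempts to meet both demands at once have needed additional hypotheses. The closest to our aim is that of Scardovi and Sepulchre \cite{scardovi}. They treat the same class of systems as we do, under Moreau's condition, but each of their controllers reads its own absolute output and exchanges its internal state with its neighbors. Absolute measurements are also used in \cite{cheng}, and full-state coupling in \cite{qin14}. Other results call for undirected links, a dwell time, or an observability condition on the whole array \cite{su,zhang,qin18,ma,chen}. The difficulty is real: static output coupling can fail under uniformly connected switching \cite{scardovi}, and solutions can grow without bound when the network and the output map both vary \cite{tuna10}.

This paper shows that the compromise is almost never necessary. We construct a linear controller that uses only the sum of relative outputs and needs no information about the network. On {\em every} uniformly connected directed network it synchronizes every stabilizable and detectable system without exponentially growing modes, unless the switching resonates with a difference of two natural frequencies. However the network is chosen, its resonances form a set of Hausdorff dimension zero. We also prove a counterpart for balanced networks, where arbitrarily long disconnections are allowed: for almost all frequencies, neutrally stable systems synchronize under exactly the condition that integrators need. To our knowledge neither statement was known, even for harmonic oscillators.

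Several ingredients are borrowed. The rotating coordinates are those of \cite{tuna08}. The controller has the observer-based form of \cite{scardovi,seo}. Decreasing gains come from stochastic approximation, and averaging was used for synchronization in \cite{stilwell,tunaavg}. Our count of resonances is an estimate of the large sieve type \cite{gallagher}. What we add is that averaging can be justified for an {\em arbitrary} switching sequence, which need not possess any long-run average, at almost every frequency.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:problem} states the problem. Section~\ref{sec:pre} treats an averaged array. The algorithm and the main theorem are in Section~\ref{sec:main}. Section~\ref{sec:balanced} covers balanced networks, and Section~\ref{sec:sharp} shows that the exceptions are real.

\section{Notation and definitions}\label{sec:notation}

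We write $|\cdot|$ for the 2-norm, $M^{*}$ for the conjugate transpose, and $\otimes$ for the Kronecker product. The unit circle $\Circle\subset\Complex$ carries normalized Lebesgue measure. A matrix is {\em Schur} if its eigenvalues lie in the open unit disc, and {\em neutrally stable} if its powers are bounded. The letter $c$ denotes positive constants that may change from line to line. They never depend on time, on the solution, or on the small parameters $h,\,\eta,\,\varepsilon$ below.

Vectors $v_{1},\ldots,v_{p}$ belonging to $p\geq2$ systems are stacked into one vector $v$. Its {\em disagreement} $\|v\|$ is its distance to the subspace $\{v:v_{1}=\cdots=v_{p}\}$. For a matrix $\Phi$ that leaves this subspace invariant, $\|\Phi\|$ is the induced seminorm. It is submultiplicative, and $\|\Phi\|\leq|\Phi|$.

A {\em network} is a sequence of row stochastic matrices $\Lambda(k)=[\lambda_{ij}(k)]\in\Real^{p\times p}$, $k\in\Natural$. Throughout, $\Gamma:=\Lambda-I_{p}$, with the same arguments or subscripts on both sides. A {\em root} of a directed graph is a node that can be reached from all others, and a graph with a root is {\em connected}. For $\delta\in(0,1]$, a stochastic matrix is {\em $\delta$-connected} if the arcs $(i,j)$ with $\lambda_{ij}\geq\delta$ form a connected graph. An average of $\delta$-connected matrices is $2^{-p^{2}}\delta$-connected, because a fraction at least $2^{-p^{2}}$ of them have the same graph.

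A network is {\em uniformly connected} if there exist $T$ and $\delta$ such that $T^{-1}\sum_{t=k}^{k+T-1}\Lambda(t)$ is $\delta$-connected for all $k$. It is {\em balanced} if each $\Lambda(k)$ is doubly stochastic. It has {\em infinite flow} if $\sum_{k}\varphi_{\setS}(k)=\infty$ for every nonempty proper set $\setS$ of nodes, where
\[
\varphi_{\setS}(k):=\sum_{i\in\setS,\ j\notin\setS}\lambda_{ij}(k)\,.
\]
Finally, the {\em beat set} of a square matrix $A$ is the finite set
\[
\Omega(A):=\{\mu'/\mu:\ \mu,\mu'\in\Circle\ \mbox{are distinct eigenvalues of}\ A\}\subset\Circle\setminus\{1\}\,.
\]

\section{Problem statement}\label{sec:problem}

\subsection{Systems under study}

The array consists of the systems
\begin{equation}\label{eqn:system}
x_{i}^{+}=Ax_{i}+Bu_{i}\,,\qquad y_{i}=Cx_{i}\,,\qquad i=1,\ldots,p
\end{equation}
with $x_{i}\in\Real^{n}$. Apart from the time $k$, all that the $i$th controller ever learns is
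\begin{equation}\label{eqn:z}
z_{i}(k)=\sum_{j=1}^{p}\lambda_{ij}(k)\,\big(y_{j}(k)-y_{i}(k)\big)\,.
\end{equation}
We say that the array {\em synchronizes} if, for all initial states of the systems and the controllers, there is $\bar{x}\in\Real^{n}$ such that $|x_{i}(k)-A^{k}\bar{x}|\to0$ for every $i$.

\subsection{Assumptions made}

The following are in force throughout.\medskip

\noindent
{\bf (A1)} The eigenvalues of $A$ lie in the closed unit disc.\\
{\bf (A2)} $(A,B)$ is stabilizable and $(C,A)$ is detectable.\medskip

\noindent
Jordan blocks of any size are allowed. We suppose that $A$ has an eigenvalue on $\Circle$, since otherwise $u_{i}=0$ will do.

\subsection{Objectives}

We want one linear controller, computed from $(A,B,C)$ alone, for use on all uniformly connected networks. For each such network we want a negligible set $E\subset\Circle$, the same for all $(A,B,C)$, such that the array synchronizes whenever $\Omega(A)\cap E=\emptyset$.

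This is the sense of ``almost every'' in the title. Let the nonreal eigenvalues of $A$ on $\Circle$ be $e^{\pm\im\theta_{1}},\ldots,e^{\pm\im\theta_{r}}$. If $E$ is a null set, then $\Omega(A)\cap E=\emptyset$ for almost all $(\theta_{1},\ldots,\theta_{r})$, whatever the Jordan structure and the other data.\footnote{If $1$ and $-1$ are both eigenvalues, the beat $-1$ does not move with the frequencies, and one needs $-1\notin E$ in addition.}

\section{A preliminary result}\label{sec:pre}

We first study the array that will emerge from averaging. Let $\Lambda_{0},\Lambda_{1},\ldots$ be $\delta$-connected, let $h,\eta>0$, and consider
\begin{equation}\label{eqn:avg}
\xi(j+1)=\Psi_{j}\,\xi(j)\,,\qquad
\Psi_{j}:=I+h\big(\eta\,I_{p}\otimes Z+\Gamma_{j}\otimes KW\Pi\big)\,.
\end{equation}
The complex matrices $Z,K,W,\Pi$ are subject to the following conditions.\medskip

\noindent
{\bf (B1)} $W=W^{*}>0$.\\
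{\bf (B2)} $\Pi K=I$.\\
{\bf (B3)} The restriction $M$ of $(I-K\Pi)Z$ to $\ker\Pi$ has no eigenvalue but $-1$.\medskip

\noindent
The lemma below is the classical consensus estimate (see \cite{cao}), with the dependence on the step size made explicit.

\begin{lemma}\label{lem:consensus}
There exist $c,\gamma>0$, depending only on $p$ and $\delta$, such that
$\|(I+h\Gamma_{j-1})\cdots(I+h\Gamma_{0})\|\leq ce^{-\gamma hj}$ for all $h\in(0,1/2]$ and $j\in\Natural$.
\end{lemma}

\begin{proof}
Group the factors $(1-h)I+h\Lambda_{j}$ into consecutive products $P_{1},P_{2},\ldots$ of $\ell:=\lceil1/h\rceil$ factors each. Since $(1-h)^{\ell}\geq1/8$ and $h\ell\geq1$, the stochastic matrix $P_{t}$ dominates $(I+\bar\Lambda)/8$ entrywise, where $\bar\Lambda$ is the average of the $\Lambda_{j}$ in its group. So $P_{t}$ is $\delta'$-connected, with diagonal entries at least $\delta':=2^{-p^{2}-3}\delta$.

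Some node $r$ is a root for at least $p$ of $P_{1},\ldots,P_{p^{2}}$. The sets $\setS_{t}:=\{i:(P_{t}\cdots P_{1})_{ir}\geq(\delta')^{t}\}$ start from $\setS_{0}=\{r\}$ and never shrink. If $r$ is a root for $P_{t+1}$ and $\setS_{t}$ is not the set of all nodes, then some arc of $P_{t+1}$ enters $\setS_{t}$ from outside, so $\setS_{t+1}$ is strictly larger. Hence all entries in the $r$th column of $P_{p^{2}}\cdots P_{1}$ are at least $(\delta')^{p^{2}}$. This product therefore multiplies the spread $\max_{i}v_{i}-\min_{i}v_{i}$ of $v\in\Real^{p}$ by at most $1-(\delta')^{p^{2}}$. The same holds for each later run of $p^{2}\ell\leq2p^{2}/h$ factors. No stochastic matrix increases the spread, and the spread is equivalent to $\|v\|$.
\end{proof}

\begin{theorem}\label{thm:key}
There exist $c,\gamma,h_{0}>0$, depending only on $p,\delta,Z,K,W,\Pi$, such that for all $h,\eta\in(0,h_{0}]$ and $j\in\Natural$
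\[
\|\Psi_{j-1}\cdots\Psi_{0}\|\leq ce^{-\gamma\eta hj}\,.
\]
If $Z=0$ and $K=\Pi=I$, the bound also holds with $\eta=1$.
\end{theorem}

\begin{proof}
Put $a:=(I_{p}\otimes\Pi)\xi$ and $b:=\xi-(I_{p}\otimes K)a$, so that $b_{i}\in\ker\Pi$. Then
\begin{align*}
a^{+}&=(I+h\Gamma_{j}\otimes W)\,a+h\eta\,(I_{p}\otimes\Pi Z)\,\xi\,,\\
b^{+}&=\big(I_{p}\otimes(I+h\eta M)\big)\,b+h\eta\,\big(I_{p}\otimes(I-K\Pi)ZK\big)\,a\,.
\end{align*}
Diagonalize $W$ and apply Lemma~\ref{lem:consensus}. For small $h$ and some $\gamma\in(0,1/4]$, any product of $t$ consecutive matrices $I+h\Gamma_{j}\otimes W$ has seminorm at most $ce^{-2\gamma ht}$. This proves the last claim.

Since $M+I$ is nilpotent, it has norm at most $1/2$ in a suitable basis. In that basis $|I+h\eta M|\leq1-h\eta/2$ for $h\eta\leq1$. Hence $|(I+h\eta M)^{t}|\leq ce^{-2\gamma\eta ht}$.

Let $\bar{a}$ and $\bar{b}$ be the maxima of $e^{\gamma\eta ht}\|a(t)\|$ and $e^{\gamma\eta ht}\|b(t)\|$ over $0\leq t\leq j$. We have $\sum_{t}e^{-\gamma ht}\leq c/h$ and $\sum_{t}e^{-\gamma\eta ht}\leq c/(\eta h)$, so variation of constants gives
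\[
\bar{a}\leq c\|a(0)\|+c\eta(\bar{a}+\bar{b})\,,\qquad
\bar{b}\leq c\|b(0)\|+c\bar{a}\,.
\]
For small $\eta$ these inequalities imply $\bar{a}+\bar{b}\leq c\|\xi(0)\|$.
\end{proof}

\section{Synchronization via output feedback}\label{sec:main}

Fix $\alpha\in(0,1/2)$ once and for all. For $s\geq1$, {\em epoch} $s$ is the set of times $2^{s}\leq k<2^{s+1}$. We cut it into consecutive {\em blocks} of length $N_{s}:=2^{\lfloor\alpha s\rfloor}$.

\begin{algorithm}\label{alg:L}
Given $(A,B,C)$, proceed as follows.\medskip

\noindent
{\em Step 1:} Pick $F$ such that $A+BF$ is Schur.\medskip

\noindent
{\em Step 2:} Take the sum of the generalized eigenspaces of $A$ for the eigenvalues on $\Circle$. Pick a basis of it consisting of chains $v_{l,0},\ldots,v_{l,r_{l}}$, $l=1,\ldots,q$, with
\[
Av_{l,d}=\mu_{l}(v_{l,d}+v_{l,d-1})\,,\qquad v_{l,-1}:=0\,,
\]
and such that the family of chains is closed under complex conjugation. (Multiply the $d$th vector of an ordinary Jordan chain by $\mu_{l}^{d}$.)\medskip

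\noindent
{\em Step 3:} For $\varepsilon,\eta\in(0,1]$ form the real matrix
\[
L_{\varepsilon,\eta}:=\varepsilon\sum_{l=1}^{q}\mu_{l}
\left(\sum_{d=0}^{r_{l}}\binom{r_{l}}{d}(\varepsilon\eta)^{d}\,v_{l,d}\right)(Cv_{l,0})^{*}.
\]

\noindent
{\em Step 4:} For $k$ in epoch $s$ let $L(k):=L_{\varepsilon,\eta}$ with $\varepsilon=N_{s}^{-2}$ and $\eta=1/s$. Let $L(0)=L(1):=0$.
\end{algorithm}

The controller of the $i$th system is
\begin{equation}\label{eqn:controller}
\chi_{i}^{+}=(A+BF)\chi_{i}-L(k)z_{i}\,,\qquad u_{i}=F\chi_{i}\,.
\end{equation}
When $B=I$, as in \cite{tuna08}, one may instead use the memoryless law $u_{i}=L(k)z_{i}$. All proofs below apply to it once $\chi_{i}$ is deleted.

We begin by writing the closed loop in rotating coordinates, over a stretch of time on which $\varepsilon$ and $\eta$ are constant. The variable $e_{i}:=x_{i}-\chi_{i}$ obeys
\begin{equation}\label{eqn:e}
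e_{i}^{+}=Ae_{i}+L(k)z_{i}\,.
\end{equation}
Decompose it as
\[
e_{i}(k)=\sum_{l,d}\mu_{l}^{k}(\varepsilon\eta)^{d}\,[\xi_{i}(k)]_{l,d}\,v_{l,d}+e_{i}^{\rm st}(k)\,,
\]
where $e_{i}^{\rm st}$ lies in the stable subspace of $A$, and let $\zeta_{i}:=(\chi_{i},e_{i}^{\rm st})$. Define
\[
[Z\xi_{i}]_{l,d}:=[\xi_{i}]_{l,d+1}\,,\qquad
[\Pi\xi_{i}]_{l}:=[\xi_{i}]_{l,0}\,,\qquad
[Ka]_{l,d}:=\binom{r_{l}}{d}a_{l}\,,
\]
with $[\xi_{i}]_{l,r_{l}+1}:=0$. Let $Q:={\rm diag}(\mu_{1},\ldots,\mu_{q})$ and $H:=[Cv_{1,0}\ \cdots\ Cv_{q,0}]$. Substitution yields
\begin{align}
\xi_{i}^{+}&=(I+\varepsilon\eta Z)\xi_{i}+\varepsilon KQ^{-k}H^{*}z_{i}\,,\label{eqn:xi}\\
\zeta_{i}^{+}&=G\zeta_{i}+\varepsilon B_{1}z_{i}\,,\label{eqn:zeta}\\
y_{i}&=HQ^{k}\Pi\xi_{i}+\varepsilon\eta\,C_{1}(k)\xi_{i}+C_{2}\zeta_{i}\,.\label{eqn:y}
\end{align}
Here $G$ is a fixed Schur matrix, and $B_{1}$, $C_{1}(k)$, $C_{2}$ are bounded uniformly in $k,\varepsilon,\eta$. The $(l,l')$ entry of $Q^{-k}H^{*}HQ^{k}$ is $(\mu_{l'}/\mu_{l})^{k}[H^{*}H]_{ll'}$. Collecting equal ratios, we obtain constant matrices $W$ and $W_{\omega}$ with
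\begin{equation}\label{eqn:beats}
Q^{-k}H^{*}HQ^{k}=W+\sum_{\omega\in\Omega(A)}\omega^{k}W_{\omega}\,.
\end{equation}

\begin{fact}\label{fact:B}
These matrices $Z,K,W,\Pi$ satisfy (B1)--(B3). If $A$ is neutrally stable, then $Z=0$, $K=\Pi=I$, and $C_{1}(k)=0$.
\end{fact}

\begin{proof}
Up to a permutation, $W$ is block diagonal, with one block for each eigenvalue $\mu\in\Circle$. That block is the Gram matrix of the vectors $Cv_{l,0}$ with $\mu_{l}=\mu$. These are independent by detectability, so (B1) holds. Condition (B2) is immediate. On a chain with $r_{l}=r$ we have $[Mb]_{d}=b_{d+1}-\binom{r}{d}b_{1}$ for $1\leq d\leq r$. This is a companion matrix with characteristic polynomial $(t+1)^{r}$, so (B3) holds. In the neutrally stable case every $r_{l}$ is zero.
\end{proof}

Next we measure how strongly a network resonates at $\omega\in\Circle$. For a block $J$ of epoch $s$ let
\[
\Gamma_{J}(\omega):=\frac{1}{N_{s}}\sum_{k\in J}\omega^{k}\,\Gamma(k)\,,
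\]
and let $\rho_{s}(\omega)$ be the average of $|\Gamma_{J}(\omega)|$ over the blocks of epoch $s$. The {\em resonance set} of the network is
\[
E:=\{\omega\in\Circle\setminus\{1\}:\ \rho_{s}(\omega)>s^{-2}\ \mbox{for infinitely many}\ s\}\,.
\]
It does not depend on $(A,B,C)$.

\begin{lemma}\label{lem:small}
The resonance set of any network has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Write $N=N_{s}$. If $J$ starts at $k_{0}$, then
$|\Gamma_{J}(\omega)|=|N^{-1}\sum_{t<N}\omega^{t}\Gamma(k_{0}+t)|$. This function is Lipschitz with constant $cN$. By Parseval's identity, applied entrywise, the integral of its square is at most $c/N$. Both bounds pass to the average $\rho_{s}$.

Cut $\Circle$ into $m$ equal arcs, $N\leq m\leq cNs^{2}$, on each of which $\rho_{s}$ varies by at most $s^{-2}/2$. Suppose that $m'$ of them contain a point where $\rho_{s}>s^{-2}$. Then
\[
\frac{m'}{m}\cdot\frac{1}{4s^{4}}\leq\int_{\Circle}\rho_{s}^{2}\leq\frac{c}{N}\,,
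\]
so $m'\leq cs^{6}$. For any $s_{0}$, the set $E$ is covered by these $m'$ arcs taken over all $s\geq s_{0}$. For $\beta>0$, the $\beta$th powers of their lengths add up to at most $c\sum_{s\geq s_{0}}s^{6}(2\pi/N_{s})^{\beta}$. This tends to zero as $s_{0}\to\infty$.
\end{proof}

Given $\delta$, let $\nu_{s}$ be the fraction of blocks in epoch $s$ on which the average of $\Lambda(k)$ is not $\delta$-connected.

\begin{lemma}\label{lem:criterion}
Suppose that, for some $\delta$,
\begin{equation}\label{eqn:criterion}
\nu_{s}+\sum_{\omega\in\Omega(A)}\rho_{s}(\omega)=o(1/s)\,.
\end{equation}
Then the array \eqref{eqn:system}, \eqref{eqn:z}, \eqref{eqn:controller} synchronizes, and for some $\gamma'>0$
\begin{equation}\label{eqn:rate}
\|x(k)\|=O\big(\exp(-\gamma'k^{1-2\alpha}/\log k)\big)\,.
\end{equation}
If $A$ is neutrally stable, $o(1)$ suffices on the right side of \eqref{eqn:criterion}.
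\end{lemma}

\begin{proof}
Consider a late epoch $s$. Put $N:=N_{s}$ and $h:=1/N$, so that $\varepsilon=h^{2}$ and $\varepsilon N=h$. Let $\eta=1/s$. If $A$ is neutrally stable, the gain does not depend on $\eta$, and we take $\eta=1$ instead. In both cases the left side of \eqref{eqn:criterion} is $o(\eta)$.

We first compute the transition matrix over one block. Since $z=(\Gamma(k)\otimes I)y$, equations \eqref{eqn:xi}--\eqref{eqn:y} give, for $w:=(\xi,\zeta)$,
\[
w(k+1)=\big(Y+\varepsilon X(k)\big)w(k)\,,\qquad Y:={\rm diag}(I,\ I_{p}\otimes G)\,,
\]
where $|X(k)|\leq c$ and the upper left block of $X(k)$ is
\[
X_{11}(k)=\eta\,I_{p}\otimes Z+\Gamma(k)\otimes KQ^{-k}H^{*}HQ^{k}\Pi+O(\varepsilon)\,.
\]
All these matrices preserve the subspace of zero disagreement. Expand the transition matrix $\Phi_{J}$ over a block $J$, starting at $k_{0}$, in powers of $\varepsilon$. The powers of $Y$ are bounded, so the terms of order two and higher contribute at most $c\sum_{m\geq2}(c\varepsilon N)^{m}/m!=O(h^{2})$. Thus
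\[
\Phi_{J}=Y^{N}+\varepsilon\sum_{t<N}Y^{N-1-t}X(k_{0}+t)Y^{t}+O(h^{2})\,.
\]
The same expansion shows that transition matrices over parts of a block are bounded by $c$. Because $G$ is Schur, $G^{N}=O(h^{2})$, and every block of the first-order term except the upper left one is $O(\varepsilon)=O(h^{2})$. By \eqref{eqn:beats},
\[
\Phi_{J}={\rm diag}(\Psi_{J},0)+O\Big(h\sum_{\omega\in\Omega(A)}|\Gamma_{J}(\omega)|+h^{2}\Big)\,,
\]
where $\Psi_{J}$ is the matrix in \eqref{eqn:avg} built from the average of $\Lambda(k)$ over $J$. If that average is not $\delta$-connected, we replace it in $\Psi_{J}$ by any $\delta$-connected matrix, at the cost of a further error $O(h)$. Let $\Delta_{J}:=\Phi_{J}-{\rm diag}(\Psi_{J},0)$ be the total error.

Now we pass to the whole epoch. It has $2^{s}h$ blocks. Put $\sigma_{s}:=\eta\,2^{s}h^{2}$. Then
\begin{equation}\label{eqn:errors}
\sum_{J}\|\Delta_{J}\|\leq c\,2^{s}h^{2}\Big(\nu_{s}+\sum_{\omega\in\Omega(A)}\rho_{s}(\omega)+h\Big)=o(\sigma_{s})\,.
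\end{equation}
Number the blocks $0,1,\ldots$ and let $w_{j}$ be the state after $j$ of them. By Fact~\ref{fact:B}, Theorem~\ref{thm:key} applies for large $s$, with constants independent of $s$. Hence
\[
\|w_{j}\|\leq ce^{-\gamma\eta hj}\|w_{0}\|+c\sum_{t<j}e^{-\gamma\eta h(j-1-t)}\|\Delta_{t}\|\,\|w_{t}\|\,.
\]
Gronwall's inequality and \eqref{eqn:errors} give $\|w_{j}\|\leq c\exp(-\gamma\eta hj+o(\sigma_{s}))\|w_{0}\|$, uniformly in $j$. At the end of the epoch $\eta hj=\sigma_{s}$.

We return to the original state ${\bf x}:=(x,\chi)$. The change of coordinates is the same for all systems. It and its inverse have norm at most $c(\varepsilon\eta)^{-n}\leq e^{cs}$. Moreover $s=o(\sigma_{s})$, because $2^{s}h^{2}$ lies between $2^{(1-2\alpha)s}$ and $4\cdot2^{(1-2\alpha)s}$. Therefore
\[
\|{\bf x}(2^{s+1})\|\leq e^{-(\gamma-o(1))\sigma_{s}}\|{\bf x}(2^{s})\|\,,\qquad
\|{\bf x}(k)\|\leq e^{o(\sigma_{s})}\|{\bf x}(2^{s})\|
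\]
for $k$ in epoch $s$. Since $\sigma_{s}\leq c\,\sigma_{s-1}$, the contraction over epoch $s-1$ outweighs any growth inside epoch $s$. This proves \eqref{eqn:rate}.

It remains to identify the limit. We have $|z(k)|\leq c\|x(k)\|$, so $z(k)$ decays faster than any power of $k$. As $L(k)$ is bounded, $\chi_{i}\to0$. Also $e_{i}^{\rm st}\to0$. On the span of the chains, which contains the range of $L(k)$, the matrix $A$ is invertible and $A^{\pm k}$ grows at most polynomially. So
\[
\bar{x}:=e_{1}(0)+\sum_{t=0}^{\infty}A^{-t-1}L(t)z_{1}(t)
\]
is well defined, and \eqref{eqn:e} gives $e_{1}(k)-A^{k}\bar{x}=-\sum_{t\geq k}A^{k-t-1}L(t)z_{1}(t)\to0$. Together with \eqref{eqn:rate} this yields $x_{i}(k)-A^{k}\bar{x}\to0$ for all $i$.
\end{proof}

The two lemmas combine into the main result.

\begin{theorem}\label{thm:main}
For every uniformly connected network there is a set $E\subset\Circle$ of Hausdorff dimension zero with the following property. Let $(A,B,C)$ be any triple satisfying (A1), (A2), and $\Omega(A)\cap E=\emptyset$. Then systems \eqref{eqn:system} synchronize under controller \eqref{eqn:controller}, constructed by Algorithm~\ref{alg:L}, and their disagreement decays as in \eqref{eqn:rate}.
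\end{theorem}

\begin{proof}
Let $E$ be the resonance set, which has dimension zero by Lemma~\ref{lem:small}. If $\Omega(A)\cap E=\emptyset$, then $\rho_{s}(\omega)\leq s^{-2}$ for all $\omega\in\Omega(A)$ and all large $s$. Let $T$ and $\delta_{0}$ be the constants of uniform connectedness. Once $N_{s}\geq T$, at least half of each block is covered by disjoint windows of length $T$. The average over the block is then $\delta$-connected for $\delta:=2^{-p^{2}-1}\delta_{0}$, so $\nu_{s}=0$. Lemma~\ref{lem:criterion} applies.
\end{proof}

For a network of period $T$, summing a geometric series shows that $E$ contains only $T$th roots of unity. In particular $E$ is empty for a fixed network. Lemma~\ref{lem:criterion} also covers random networks, which need be neither balanced nor uniformly connected.

\begin{corollary}\label{cor:random}
Let $\Lambda(k)$ be a stationary process such that the positive entries of $\Exp\Lambda(0)$ form a connected graph. Under controller \eqref{eqn:controller} the array synchronizes almost surely in each of the following cases.
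\begin{enumerate}
\item[(a)] The entries of $\Lambda(k)$ have absolutely summable autocovariances. This includes independent switching, and switching by an irreducible aperiodic finite Markov chain.
\item[(b)] The process is ergodic, $A$ is neutrally stable, and no element of $\Omega(A)$ is an eigenvalue of the shift operator of the process. (For a weakly mixing process the last condition always holds.)
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\delta$ so that $\Exp\Lambda(0)$ is $2\delta$-connected. Define $\tilde\rho_{s}$ like $\rho_{s}$, with $\tilde\Gamma(k):=\Gamma(k)-\Exp\Gamma(0)$ in place of $\Gamma(k)$. Then $\nu_{s}\leq\tilde\rho_{s}(1)/\delta$, and $\rho_{s}(\omega)\leq\tilde\rho_{s}(\omega)+O(1/N_{s})$ for each $\omega\neq1$. It is therefore enough to bound $\tilde\rho_{s}(\omega)$ for $\omega\in\Omega(A)\cup\{1\}$.

In case (a), computing variances gives $\Exp\tilde\rho_{s}(\omega)\leq cN_{s}^{-1/2}$. Hence $\sum_{s}s\tilde\rho_{s}(\omega)<\infty$ almost surely, and \eqref{eqn:criterion} holds.

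In case (b), fix a power of two $m$. Once $N_{s}\geq m$, the triangle inequality bounds $\tilde\rho_{s}(\omega)$ by the analogous average over blocks of length $m$. By the pointwise ergodic theorem for the $m$th power of the shift, that average converges almost surely to a random variable of mean $\Exp|m^{-1}\sum_{t<m}\omega^{t}\tilde\Gamma(t)|$. By the mean ergodic theorem this number tends to zero as $m\to\infty$. (Note that $\Omega(A)$ is closed under conjugation.) So $\tilde\rho_{s}(\omega)\to0$ almost surely.
\end{proof}

\section{Balanced networks}\label{sec:balanced}

We now allow the links to be arbitrarily rare and arbitrarily weak. In this section $A$ is neutrally stable, and controller \eqref{eqn:controller} is run with the constant gain $L(k)\equiv L_{\varepsilon,1}$.

Blocks of prescribed length are no longer useful, so we measure time by accumulated weight. Call a set $X$ of arcs {\em persistent} if $\sum_{k}\sum_{(i,j)\in X}\lambda_{ij}(k)=\infty$. For such $X$, for $t\in\Natural$, and for an integer $R\geq1$, let $I(X,t,R)$ be the shortest interval of times starting at $t$ on which the total weight of $X$ is at least $R$. That weight is at most $R+p$. Define
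\[
g_{R,t}(\omega):=\frac{1}{R^{2}}\sum_{X\ {\rm persistent}}\ \sum_{(i,j)\in X}
\Big|\sum_{k\in I(X,t,R)}\lambda_{ij}(k)\,\omega^{k}\Big|^{2}.
\]

\begin{lemma}\label{lem:null}
For any network there is a null set $E'\subset\Circle$ such that every finite set $\Omega\subset\Circle\setminus E'$ satisfies
\[
\inf_{R}\ \liminf_{t\to\infty}\ \sum_{\omega\in\Omega}g_{R,t}(\omega)=0\,.
\]
\end{lemma}

\begin{proof}
We have $0\leq g_{R,t}\leq c$. Parseval's identity and $\lambda_{ij}^{2}\leq\lambda_{ij}$ give $\int g_{R,t}\leq c/R$. For each $R$ let $g_{R}$ be a weak limit in $L^{2}(\Circle)$ of a subsequence of $(g_{R,t})_{t}$. Then $g_{R}\geq0$ and $\int g_{R}\leq c/R$. So $\sum_{r}g_{2^{r}}$ is integrable, and $g_{2^{r}}\to0$ almost everywhere.

By Mazur's lemma, for each $m$ some finite convex combination $f_{R,m}$ of the functions $g_{R,t}$, $t\geq m$, lies within $2^{-m}$ of $g_{R}$ in $L^{2}$. Thus $f_{R,m}\to g_{R}$ almost everywhere. Let $E'$ be the set where one of these countably many convergences fails. For a finite set $\Omega$ disjoint from $E'$,
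\[
\inf_{t\geq m}\sum_{\omega\in\Omega}g_{R,t}(\omega)\leq\sum_{\omega\in\Omega}f_{R,m}(\omega)\,.
\]
Let $m\to\infty$ and then $R=2^{r}\to\infty$.
\end{proof}

\begin{theorem}\label{thm:balanced}
Let $A$ be neutrally stable. There is $\varepsilon_{0}>0$, independent of $p$ and of the network, such that the following hold for $\varepsilon\in(0,\varepsilon_{0}]$, the gain $L(k)\equiv L_{\varepsilon,1}$, and every balanced network.
\begin{enumerate}
\item[(a)] If the network has infinite flow and $\Omega(A)$ misses the null set $E'$ of Lemma~\ref{lem:null}, then the array synchronizes from every initial time.
\item[(b)] If the network does not have infinite flow, then from every sufficiently late initial time the array fails to synchronize.
\end{enumerate}
\end{theorem}

\begin{proof}
By Fact~\ref{fact:B} the closed loop is
\[
\xi_{i}^{+}=\xi_{i}+\varepsilon Q^{-k}H^{*}z_{i}\,,\qquad
\zeta_{i}^{+}=G\zeta_{i}+\varepsilon B_{1}z_{i}\,,\qquad
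y_{i}=HQ^{k}\xi_{i}+C_{2}\zeta_{i}\,.
\]
Let $D(k):=\sum_{i,j}\lambda_{ij}(k)|y_{j}(k)-y_{i}(k)|^{2}$. Convexity gives $|z|^{2}\leq D$. Double stochasticity gives $\sum_{i}z_{i}=0$ and $2\sum_{i}y_{i}^{T}z_{i}=-D$. Let $P>0$ solve $G^{*}PG-P=-2I$, and put $V:=\sum_{i}(|\xi_{i}|^{2}+\zeta_{i}^{*}P\zeta_{i})$. Substituting $HQ^{k}\xi_{i}=y_{i}-C_{2}\zeta_{i}$, we get
\begin{equation}\label{eqn:diss}
V^{+}-V\leq-\varepsilon D-2|\zeta|^{2}+c\varepsilon|\zeta||z|+c\varepsilon^{2}|z|^{2}
\leq-\frac{\varepsilon}{2}D-|\zeta|^{2}
\end{equation}
for $\varepsilon\leq\varepsilon_{0}$, where $c$ and $\varepsilon_{0}$ depend neither on $p$ nor on the network. Consequently $\sum_{k}D(k)<\infty$, $\zeta\to0$, and $|\xi(k)|$ converges. The average of the $\xi_{i}$ is constant.

We need one more inequality. For every set $\setS$ of nodes,
\begin{equation}\label{eqn:cut}
\Big|\sum_{i\in\setS}z_{i}(k)\Big|\leq\sqrt{p\,\varphi_{\setS}(k)\,D(k)}\,.
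\end{equation}
To see this, write $\Lambda(k)$ as a convex combination of permutation matrices with coefficients $a_{\pi}$ (Birkhoff's theorem). The sum on the left is then $\sum_{\pi}a_{\pi}\sum_{i\in\setS}(y_{\pi(i)}-y_{i})$. Permutations that preserve $\setS$ contribute nothing. The coefficients of the others add up to at most $\varphi_{\setS}(k)$. The Cauchy--Schwarz inequality now gives \eqref{eqn:cut}.

We prove (a). Let $w_{0}>0$ be the least eigenvalue of $W$. By Lemma~\ref{lem:null} there exist $R$ and $t_{m}\to\infty$ such that
\begin{equation}\label{eqn:good}
\sum_{\omega\in\Omega(A)}|W_{\omega}|\,\Big|\sum_{k\in I(X,t_{m},R)}\lambda_{ij}(k)\,\omega^{k}\Big|\leq\frac{w_{0}R}{2p^{2}}
\end{equation}
for all $m$, all persistent $X$, and all $(i,j)\in X$. Passing to a subsequence, we may suppose that $\xi(t_{m})\to\xi^{\circ}$. Then $|\xi(k)|\to|\xi^{\circ}|$.

Assume that the $\xi_{i}^{\circ}$ are not all equal. The set $X:=\{(i,j):\xi_{i}^{\circ}\neq\xi_{j}^{\circ}\}$ is persistent because the flow is infinite. Put $I_{m}:=I(X,t_{m},R)$. Let $\setS$ be a level set of the map $i\mapsto\xi_{i}^{\circ}$. All arcs leaving $\setS$ belong to $X$. By \eqref{eqn:cut} and the Cauchy--Schwarz inequality, $\sum_{i\in\setS}\xi_{i}$ varies on $I_{m}$ by at most
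\[
\varepsilon|H|\Big(p(R+p)\sum_{k\geq t_{m}}D(k)\Big)^{1/2},
\]
which tends to zero. The inner product $\langle\xi(k),\xi^{\circ}\rangle$ depends on $\xi(k)$ only through these sums, so it tends to $|\xi^{\circ}|^{2}$ uniformly on $I_{m}$. Since also $|\xi(k)|\to|\xi^{\circ}|$, we obtain $\max_{k\in I_{m}}|\xi(k)-\xi^{\circ}|\to0$.

Hence $y_{i}(k)-HQ^{k}\xi_{i}^{\circ}\to0$ uniformly on $I_{m}$. The weight of $X$ on $I_{m}$ is at most $R+p$, and $\sum_{k\in I_{m}}D(k)\to0$. It follows that
\begin{equation}\label{eqn:vanish}
\sum_{(i,j)\in X}\ \sum_{k\in I_{m}}\lambda_{ij}(k)\,|HQ^{k}(\xi_{j}^{\circ}-\xi_{i}^{\circ})|^{2}\to0\,.
\end{equation}
But for each $m$ some arc $(i,j)\in X$ has weight at least $R/p^{2}$ on $I_{m}$. By \eqref{eqn:beats} and \eqref{eqn:good}, its term in \eqref{eqn:vanish} is at least $w_{0}R\,|\xi_{j}^{\circ}-\xi_{i}^{\circ}|^{2}/(2p^{2})$. As $X$ is finite, this is bounded away from zero, a contradiction.

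So every $\xi_{i}^{\circ}$ equals the constant average $\bar\xi$, and $|\xi(k)-\xi^{\circ}|^{2}=|\xi(k)|^{2}-|\xi^{\circ}|^{2}\to0$. With $\zeta\to0$ this gives $x_{i}(k)-A^{k}\sum_{l}\bar\xi_{l}v_{l,0}\to0$.

For (b), let $\setS$ be a nonempty proper set with $\sum_{k}\varphi_{\setS}(k)<\infty$. Start at time $t$ from a real state with $\zeta=0$, with $\xi_{i}=0$ outside $\setS$, and with all $\xi_{i}$, $i\in\setS$, equal to one unit vector. Then \eqref{eqn:diss} gives $\sum_{k\geq t}D(k)\leq2p/\varepsilon$. By \eqref{eqn:cut}, the sum of the $\xi_{i}$ over $\setS$ never moves by more than $c(\sum_{k\geq t}\varphi_{\setS}(k))^{1/2}$. The same holds for the complement of $\setS$, since the total is constant. For large $t$ the two group averages therefore stay at least $1/2$ apart, while $\zeta\to0$.
\end{proof}

\section{Necessity of exceptions}\label{sec:sharp}

We close with the limits of Theorem~\ref{thm:main}. Identify $\Real^{2}$ with $\Complex$ and take three harmonic oscillators
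\[
x_{j}^{+}=e^{\im\theta}x_{j}+u_{j}\,,\qquad y_{j}={\rm Re}\,x_{j}\,,\qquad\theta\in\Theta:=[1/8,1/4]\,.
\]
With unit eigenvectors, the memoryless law of Section~\ref{sec:main} is
\begin{equation}\label{eqn:static}
u_{j}=\varepsilon e^{\im\theta}z_{j}\,.
\end{equation}
For $\varepsilon=1$ this is the law of \cite{tuna08}.

Part (a) below is an elementary loss of detectability, for which we claim no novelty. It shows that no controller can do without exceptions. Part (b) shows why our gain decreases: with a constant gain, not even an almost-everywhere statement survives. Part (c) shows that, for our controller, ``dimension zero'' cannot be improved to ``countable''. We do not know whether a different controller could achieve a countable exceptional set.

\begin{proposition}\label{prop:sharp}
The following hold for these oscillators.
\begin{enumerate}
\item[(a)] For each $\theta\in\Theta$ there is a uniformly connected network on which no controller driven by the signals \eqref{eqn:z} synchronizes the array.
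\item[(b)] There is a single uniformly connected network on which, for every $\theta\in\Theta$ and every constant $\varepsilon\in(0,1]$, law \eqref{eqn:static} has a solution with unbounded disagreement.
\item[(c)] There is a single uniformly connected network on which law \eqref{eqn:static}, with $\varepsilon$ scheduled as in Algorithm~\ref{alg:L}, has such a solution for all $\theta$ in a dense $G_{\delta}$ subset of $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_{j}(k):=e^{-\im k\theta}x_{j}(k)$ and $w_{j}^{\circ}:=e^{2\pi\im j/3}$. Call node $j$ {\em awake} at time $k$ if $|{\rm Re}(e^{\im k\theta}w_{j}^{\circ})|\leq1/4$. At most one node is awake at a time. The phases at which a node is awake form arcs of length $2\arcsin(1/4)>2\theta$ that repeat with period $\pi<26\theta$. So within any $30$ consecutive instants each node is awake at two successive instants.

Let an awake node put weights $\lambda$ and $1/2-\lambda$ on the other two nodes, with $\lambda\in[1/10,4/10]$. Let every other node have $\lambda_{jj}=1$. A {\em word} is a list of at least $30$ successive matrices obtained in this way for some $\theta$. Any infinite concatenation of words is uniformly connected, with $T=60$.

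Suppose $w=w^{\circ}$ and the awake node $j$ has output $y$. The other two outputs are $-y/2\pm\beta$ with $\beta=\sqrt{3(1-y^{2})}/2>5/6$. So $z_{j}=-3y/4+(2\lambda-1/2)\beta$, which takes every value in $[-1/16,1/16]$ as $\lambda$ varies. It follows that, as long as $\max_{j}|w_{j}-w_{j}^{\circ}|\leq1/32$, the network can give the awake node any signal in $[-1/32,1/32]$.

For (a), choose the weights so that the free motion $x_{j}(k)=e^{\im k\theta}w_{j}^{\circ}$ produces $z\equiv0$. Adding this motion to any closed-loop solution gives another one, with the same signals and inputs. The two cannot both synchronize.

Under \eqref{eqn:static} we have $w_{j}^{+}=w_{j}+\varepsilon e^{-\im k\theta}z_{j}$. The directions $e^{-\im k\theta}$ at two successive instants span the plane, uniformly in $\theta\in\Theta$. Hence there is an absolute constant $c_{0}>0$ such that, in $30$ steps with constant $\varepsilon$, the network can steer $w$ from $w^{\circ}$ to any point with $\max_{j}|w_{j}-w_{j}^{\circ}|\leq c_{0}\varepsilon$. It can then hold $w$ there. Each step of the closed loop is invertible, since $\det(I+\varepsilon\Gamma(k))\geq1/2$.

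For (b), fix $(\theta,\varepsilon)$. Choose $\ell\geq30$ with $e^{\im\ell\theta}$ close to $1$, and $\kappa>0$ small, so that $w$ can be steered to $(1+\kappa)e^{-\im\ell\theta}w^{\circ}$. This yields a word of length $\ell$ with $x(\ell)=(1+\kappa)x(0)$. On the quotient by the subspace of zero disagreement, its transition matrix has spectral radius above one. By continuity the same word has this property on a compact neighborhood of $(\theta,\varepsilon)$ in $\Theta\times(0,1]$. Countably many such neighborhoods cover $\Theta\times(0,1]$. List them so that each appears infinitely often. At stage $m$, repeat the word of the $m$th neighborhood until the transition matrix from time zero has seminorm above $m$ throughout that neighborhood. This is possible by compactness and the invertibility of the earlier steps. For each $(\theta,\varepsilon)$ the seminorms are then unbounded, and so is the disagreement of some solution.

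For (c), fix $\theta$ and any starting time, and start from $w=w^{\circ}$. By homogeneity, the network can multiply $w$ by $1+c_{0}\varepsilon$ in each successive window of $30$ steps that lies inside one epoch, and hold $w$ during the other windows. The scheduled values of $\varepsilon$ have infinite sum, so $\|w\|\to\infty$. Let $(\theta_{m})$ be dense in $\Theta$. At stage $m$, extend the network in this way until the transition matrix from time zero has seminorm above $m$ at $\theta_{m}$, and hence on a relatively open interval around $\theta_{m}$. The points lying in infinitely many of these intervals form a dense $G_{\delta}$ set, and at each of them the seminorms are unbounded.
\end{proof}

\end{document}
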